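\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}

\title[Asymptotic sharpness of Oleinik's inequality]{The asymptotic sharpness of Oleinik's inequality for real curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real form of even degree $q$ divides a real surface of degree $p$ in $\P^3$ into two halves. Oleinik's inequality bounds the difference of their Euler characteristics by a polynomial with leading part $\frac23p^3+\frac12p^2q+\frac34pq^2$. We prove that the ratio of the largest possible difference to this bound tends to $1$ as $p+q\to\infty$, with no restriction on the relative size of $p$ and $q$. The examples are assembled by a tropical degeneration from pieces built out of real covers of the projective line with only real ramification points.
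\end{abstract}

\maketitle

\section{Introduction}

We determine asymptotically how large the Euler characteristic cut out by a real curve on a real surface in $\P^3$ can be.

Let $X\subset\P^3$ be a nonsingular real surface of degree $p$, and let $g$ be a real form of even degree $q$ which cuts a nonsingular curve on $X$. The \emph{halves} $\R X_\pm$ are the subsets of $\R X$ where $\pm g\ge0$. They satisfy
\begin{equation}\label{eq-oleinik}
|\chi(\R X_+)-\chi(\R X_-)|\le h(p,q):=\tfrac23p^3+\tfrac12p^2q+\tfrac34pq^2-2p^2-2pq+\tfrac73p .
\end{equation}
This inequality goes back to Oleinik \cite{Ole51}. We use it in the Hodge-theoretic form of \cite[Theorem 2.4.1]{DK00}. For $p=1$ it is Petrovsky's inequality on the even and odd ovals of a plane curve \cite{Pet38}, and for $q=0$ it follows from the Petrovsky--Oleinik inequality for surfaces \cite{PO49}.

The sharpness of the inequalities in this family is a classical question. The survey \cite[Section 2.4]{DK00} records two cases in which it has been established, plane curves \cite{Pet38} and surfaces in $\P^3$ \cite{Vir79}. These correspond to the two extreme cases of (\ref{eq-oleinik}). For Arnold's analogous bound on the index of a vector field \cite{Arn78}, sharpness was proved by Khovanskii \cite{Kho79}. We know of no earlier result which reaches the leading part of $h(p,q)$ when $p$ and $q$ grow at comparable rates.

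The difficulty is the mixed term $\frac12p^2q$. Suppose that we patchwork an equation $f$ of $X$ and the form $g$ in the most direct way, so that in each piece they depend on disjoint sets of variables. The pieces $f(x,y,z)$, $g=1$ can provide the term $\frac23p^3$, and the pieces $f(z)$, $g(x,y)$ can provide $\frac34pq^2$. But in the remaining pieces $f(x,y)$, $g(z)$ the halves consist essentially of annuli, which contribute nothing.

We show that (\ref{eq-oleinik}) is nevertheless asymptotically sharp, uniformly in $p$ and $q$ (theorem \ref{thm-main}). Moreover, every integer of the right parity and of absolute value at most $\big(1-O((p+q)^{-1/4})\big)h(p,q)$ occurs as $\chi(\R X_+)-\chi(\R X_-)$ (corollary \ref{cor-values}). Whether equality holds in (\ref{eq-oleinik}) for given degrees is not decided here. The mixed term is obtained in two steps:
\begin{enumerate}
\item We construct pieces in which $f$ and $g$ share the variable $z$, and the $z$-degree of $g$ is twice that of $f$. Real covers of the line are used to place the sign changes of $g$ so that contributions which would otherwise cancel add up.
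\item We cut the Newton simplices of $f$ and $g$ into layers whose thicknesses have the ratio $1:2$. In this way the same pieces serve for every ratio $p:q$.
\end{enumerate}

Several of the tools are known. Real covers of the line were used to construct real curves by Orevkov \cite{Ore03} and Brugall\'e \cite{Bru06}. Our degeneration is Viro's patchworking \cite{Vir06}, which was extended to complete intersections by Sturmfels \cite{Stu94} and Bihan \cite{Bih02} and applied to the asymptotic topology of surfaces in \cite{Bih03}. Following critical points through such a degeneration is an idea used by Itenberg and Shustin \cite{IS03}.

In section \ref{sec-count} we turn the problem into a signed count of critical points. Section \ref{sec-covers} provides the real covers and rational curves from which the pieces are built in section \ref{sec-blocks}. In section \ref{sec-sharp} we glue the pieces and prove the theorem.

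\section{Euler characteristics as signed counts}\label{sec-count}

We first fix the quantity to be maximized. Then we express it in terms of critical points, which are easy to follow in a degeneration. All constants implied by $O(\cdot)$ are absolute.

\begin{definition}[The extremal difference]\label{def-I}
Let $p\ge1$, let $q\ge2$ be even, and set $d=p+q$. A pair $(f,g)$ of real forms of degrees $(p,q)$ on $\P^3$ is \emph{nonsingular} if the schemes $X=\{f=0\}$ and $C=\{f=g=0\}$ are a nonsingular surface and a nonsingular curve. We set
\[
I(f,g)=\chi(\R X_+)-\chi(\R X_-),
\]
and denote by $I_{\max}(p,q)$ the maximum of $|I(f,g)|$ over all nonsingular pairs.
\end{definition}

\begin{remark}
Let $Y$ be the double cover of $X$ branched along $C$. The bound in \cite[Theorem 2.4.1]{DK00} reads $|I(f,g)|\le h^{1,1}(Y)-h^{1,1}(X)$. The right hand side equals $\chi(X)-\chi(C)-2\chi(\mathcal O_X(-q/2))$. Inserting $\chi(X)=p^3-4p^2+6p$, $\chi(C)=-pq(p+q-4)$ and
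\[
\chi(\mathcal O_X(-q/2))=\tfrac16(p^3-6p^2+11p)+\tfrac18pq(q+2p-8)
\]
gives $h(p,q)$.
\end{remark}

We write $\chi_c$ for the Euler characteristic with compact supports, and $\int\cdot\,d\chi$ for the integral of a constructible function against it. This integral satisfies Fubini's theorem \cite{Vir88}. For real polynomials $f,g$ in $x,y,z$ we set
\[
J(f,g)=\int_{\{f=0\}\cap(\R^*)^3}\sgn g\;d\chi .
\]
This number does not change if we multiply $f$ by a monomial or $g$ by the square of a monomial. We use the following consequence of the Oleinik--Petrovsky--Thom--Milnor bound (see \cite{Mil64}):
\begin{equation}\label{eq-planar}
\parbox{0.85\textwidth}{if $S\subset\R^2$ is defined by sign conditions on $O(1)$ polynomials of degree $O(d)$, then $\chi_c(S)=O(d^2)$.}
\end{equation}

\subsection{Critical points}

For lattice polytopes $P,Q\subset\R^3$ let
\[
T(P,Q)=P^3+P^2Q+PQ^2 .
\]
Here the products are mixed volumes, normalized so that $\Delta_3^3=1$ for the standard simplex $\Delta_3$. For polynomials $f,g$ with Newton polytopes $P,Q$ we write $X^\circ=\{f=0\}$ and $C^\circ=\{f=g=0\}$ for the zero sets in $(\C^*)^3$. By Khovanskii's theorem \cite{Kho78}, the following holds for a nonempty Zariski open set of coefficients: $df\neq0$ on $X^\circ$, $df\wedge dg\ne0$ on $C^\circ$, and
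\[
\chi(X^\circ)=P^3,\qquad \chi(C^\circ)=-P^2Q-PQ^2 .
\]
We call such a pair \emph{general}. Every nonempty open set of real pairs contains general ones.

For $u\in\R^3$ consider the function $\varphi_u=u_1\log|x|+u_2\log|y|+u_3\log|z|$ on $(\R^*)^3$. Its differential extends to the form $\omega_u=u_1\frac{dx}x+u_2\frac{dy}y+u_3\frac{dz}z$ on $(\C^*)^3$.

\begin{definition}[Critical points and their signs]\label{def-crit}
A \emph{critical point} of $(f,g)$ is a zero of $\omega_u|_{X^\circ}$ (\emph{first kind}) or of $\omega_u|_{C^\circ}$ (\emph{second kind}). It is \emph{regular} if it is a nondegenerate zero and is not of both kinds, and if $g$ does not vanish at it in the case of the first kind. A real regular critical point $b$ has a \emph{sign} $\varepsilon(b)$:
\begin{itemize}
\item For the first kind, $\varepsilon(b)=(-1)^{i}\sgn g(b)$, where $i$ is the Morse index of $\varphi_u|_{\R X^\circ}$ at $b$.
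\item For the second kind, $b$ is a local extremum of $\varphi_u$ on exactly one of the two sets $\R X^\circ\cap\{\pm g\ge0\}$, and $\varepsilon(b)=\pm1$ accordingly.
\end{itemize}
\end{definition}

By the implicit function theorem, a regular critical point persists under small real changes of $f$, $g$ and $u$. It stays real or non-real, and in the real case it keeps its sign.

A theorem of Huh \cite[Theorem 1]{Huh13} states that on a smooth closed subvariety $U$ of dimension $r$ of a torus, the form $\omega_u$ has exactly $(-1)^r\chi(U)$ zeros for general $u$. These zeros are nondegenerate, by generic smoothness applied to the conormal bundle of $U$. Also, the vectors $u$ which are conormal to $X^\circ$ at some point of $C^\circ$ form a set of dimension at most $2$. Hence for a general pair and general $u$ there are exactly $T(P,Q)$ critical points, and all of them are regular.

\begin{lemma}\label{lem-morse}
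Let $(f,g)$ be a general real pair with $\deg f\le p$ and $\deg g\le q$. For general $u$ we have
\[
J(f,g)=\sum_b\varepsilon(b)+O(pd),
\]
where $b$ runs over the real critical points.
\end{lemma}

\begin{proof}
The function $\rho=x^2+y^2+z^2+x^{-2}+y^{-2}+z^{-2}$ is proper on $(\R^*)^3$. Choose $R$ so large that all real critical points lie in $\{\rho<R\}$, that $R$ is a regular value of $\rho$ on $\R X^\circ$ and on $\R C^\circ$, and that $\rho$ is semialgebraically trivial over $[R,\infty)$ on the sets $\R X^\circ\cap\{\pm g>0\}$. Then
\[
B_\pm=\R X^\circ\cap\{\pm g\ge0,\ \rho\le R\}
\]
are compact surfaces with corners. Since $\chi_c([R,\infty))=0$ and $\chi(\partial B_\pm)=0$, we have $J(f,g)=\chi(B_+)-\chi(B_-)$.

A small change of $u$ does not affect $\sum\varepsilon(b)$. So we can assume that $\varphi_u$ is nonconstant on each component of the curve $\R X^\circ\cap\{\rho=R\}$. Its critical points on this curve are then isolated solutions of
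\[
f=0,\qquad (xyz)^2(\rho-R)=0,\qquad (xyz)^2\det(\theta f,\theta\rho,u)=0,
\]
where $\theta=(x\partial_x,y\partial_y,z\partial_z)$. By B\'ezout's theorem there are at most $8p(p+8)$ of them. Likewise, there are at most $8pq$ corners.

Let $B$ be one of $B_\pm$. For $b\in B$, let $L^>$ and $L^<$ be the parts of the link of $b$ in $B$ on which $\varphi_u$ is larger and smaller than $\varphi_u(b)$, respectively. Averaging the Morse formulas for $\varphi_u$ and $-\varphi_u$ gives
\[
\chi(B)=\sum_{b\in B}\kappa(b),\qquad \kappa(b)=1-\tfrac12\big(\chi(L^>)+\chi(L^<)\big).
\]
At a critical point of the first kind, $\kappa=(-1)^i$. At a critical point of the second kind, $\kappa=\frac12$ in the half where it is an extremum, and $\kappa=-\frac12$ in the other half. At the $O(pd)$ points on $\{\rho=R\}$ found above, the level curve of $\varphi_u$ is smooth and divides the link into at most three arcs, so $|\kappa|\le\frac12$. At all other points $\kappa=0$. Subtracting the formula for $B_-$ from the one for $B_+$ proves the lemma.
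\end{proof}

\subsection{Gluing}

For $t>0$ and $w\in\R^3$ we write $F\circ t^w$ for $F(t^{w_1}x,t^{w_2}y,t^{w_3}z)$. The next lemma lets us patchwork pieces which need not match along faces, as long as they carry almost all critical points.

\begin{lemma}\label{lem-glue}
Let $(f_k,g_k)$, $k=1,\ldots,r$, be general real pairs with Newton polytopes $(P_k,Q_k)$. Assume that there are real polynomials $F_t$, $G_t$ of degrees at most $p$, $q$, pairwise distinct vectors $w_k\in\R^3$ and real numbers $a_k,b_k$ such that
\[
t^{a_k}F_t\circ t^{w_k}\to f_k,\qquad t^{b_k}G_t\circ t^{w_k}\to g_k\qquad(t\to\infty)
\]
for all $k$. Then there is a nonsingular pair $(f,g)$ of degrees $(p,q)$ with
\[
\Big|I(f,g)-\sum_kJ(f_k,g_k)\Big|\le p^3+p^2q+pq^2-\sum_kT(P_k,Q_k)+O(rpd).
\]
\end{lemma}

\begin{proof}
Choose $u$ general for all the pairs $(f_k,g_k)$. The form $\omega_u$ is invariant under rescaling the coordinates. For large $t$, each critical point $b$ of $(f_k,g_k)$ therefore yields a regular critical point $t^{w_k}(b+o(1))$ of $(F_t,G_t)$. The latter is real if and only if $b$ is, and then it has the same sign. These $\sum_kT(P_k,Q_k)$ points are distinct, because the $w_k$ are.

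Fix such a $t$. Perturb $(F_t,G_t)$ to a general pair $(f,g)$ with Newton polytopes $(p\Delta_3,q\Delta_3)$ whose homogenization is nonsingular and transversal to all coordinate subspaces. Then perturb $u$ to make it general for this pair. The critical points found above persist. In total there are $T(p\Delta_3,q\Delta_3)=p^3+p^2q+pq^2$ critical points, and each of the others changes the signed count by at most $1$. Applying lemma \ref{lem-morse} to $(f,g)$ and to all $(f_k,g_k)$, we obtain the estimate with $J(f,g)$ in place of $I(f,g)$.

Finally, $I(f,g)=\int_{\R X}\sgn g\,d\chi$. The set $\R X\setminus\R X^\circ$ is a union of four nonsingular plane curves. It is divided by $O(pd)$ points into $O(pd)$ arcs and some circles, on each of which $\sgn g$ is constant. Hence $I(f,g)-J(f,g)=O(pd)$.
\end{proof}

\section{Real covers of the line and rational plane curves}\label{sec-covers}

\subsection{Covers with two totally real arcs}

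We need real covers $\P^1\to\P^1$ which have only real preimages over two prescribed arcs. Zolotarev's rational functions are the classical examples. The following elementary substitute is enough for us.

\begin{lemma}\label{lem-cover}
Let $N\ge1$ and $K>1$. There is a real polynomial of degree $N$, with even part $E$ and odd part $D$, such that $E>0$ on $\R$ and the rational function $Z=D/E$ has degree $N$ and the following properties.
\begin{enumerate}
\item Every real $v$ with $1/K\le|v|\le K$ has $N$ distinct preimages. They lie in $\R^*$ and have the sign of $v$. Moreover, $Z(\R^*)\subset\R^*$.
\item All $2N-2$ ramification points of $Z$ are simple and lie in $\R^*$. At each of them, either $|Z|<1/K$ and $\sgn Z''=\sgn Z$, or $|Z|>K$ and $\sgn Z''=-\sgn Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the polynomial $\sum_{i=0}^N\tau^{i^2}z^i$ with small $\tau>0$. Then $Z$ is odd, positive on $(0,\infty)$ and of degree at most $N$. At $z_j=\tau^{-2j}$, $0\le j\le N$, the $i$th term equals $\tau^{(i-j)^2-j^2}$, so the $j$th term dominates. Thus $Z(z_j)<1/K$ for even $j$ and $Z(z_j)>K$ for odd $j$. It follows that $Z$ takes every value of $[1/K,K]$ in each of the $N$ intervals $(z_{j-1},z_j)$. This proves that the degree is $N$, and it proves (1).

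Consider two consecutive preimages of $1$, and let $z_j$ be the point between them. Between these preimages, $Z$ has a maximum larger than $K$ if $j$ is odd, and a positive minimum smaller than $1/K$ if $j$ is even. Together with their negatives, these are $2N-2$ ramification points. By the Riemann--Hurwitz formula they are simple and there are no others. This proves (2).
\end{proof}

\begin{remark}\label{rem-arcs}
Let $A_+,A_-\subset\R\P^1$ be disjoint closed arcs. A real M\"obius transformation maps $A_\pm$ into $\pm[1/K,K]$ for some $K$. Composing $Z$ with its inverse, we obtain a real rational function $W$ of degree $N$ such that every point of $A_+$ has $N$ distinct positive preimages, and every point of $A_-$ has $N$ distinct negative preimages.
\end{remark}

\subsection{A pencil with many solitary nodes}

A real node of a curve is \emph{solitary} if its two branches are complex conjugate. We write $\delta_n=\frac12(n-1)(n-2)$. The curves in the next lemma are well-known examples of rational Harnack curves, see \cite{KO06}.

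\begin{lemma}\label{lem-harnack}
For every $n\ge1$ there is a real polynomial $H_n(x,y)$ of degree $n$ whose zero set in $\R\P^2$ consists of a circle of nonsingular points and $\delta_n$ solitary nodes, and such that $H_n(0,y)$ has $n$ distinct real roots.
\end{lemma}

\begin{proof}
Consider the map $\P^1\to\P^2$ given by $\sigma\mapsto(\sigma^n,(1-\sigma)^n)$. Two parameters $\sigma\ne\sigma'$ have the same image if and only if $\sigma'=\zeta\sigma$ and $1-\sigma'=\xi(1-\sigma)$ for $n$th roots of unity $\zeta,\xi$. In this case $1,\zeta,\xi$ are distinct and $\sigma=(1-\xi)/(\zeta-\xi)$. Also $|\sigma'|=|\sigma|$ and $|1-\sigma'|=|1-\sigma|$, so $\sigma'=\bar\sigma$. The image is therefore a curve of degree $n$ with $\delta_n$ points that have two conjugate preimages. By the genus formula these points are nodes, and there are no other singularities.

Now replace $\sigma^n$ by a nearby real polynomial with $n$ distinct real roots. The nodes persist and remain solitary. The roots are mapped to $n$ distinct real points of the line $x=0$.
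\end{proof}

\begin{lemma}\label{lem-pencil}
For every $n\ge 1$ there is a real pencil of plane curves $\Gamma_v=\{\alpha+v\beta=0\}$ of degree $n$, $v\in\P^1$, with nonsingular total space in $\P^2\times\P^1$, such that the numbers $e(v)=\chi(\R\Gamma_v)$ satisfy
\[
e(0)=e(\infty)=\delta_n,\qquad \sum_{v\in\R^*}e(v)=1-n^2-2\delta_n .
\]
\end{lemma}

\begin{proof}
Let $\alpha=H_n(\eta x,y)$ and $\beta=H_n(\eta y,x)$ with small $\eta>0$. For $\eta=0$ these equations define $n$ horizontal and $n$ vertical real lines. So for small $\eta$ the two curves meet transversally in $n^2$ real points. The total space is the blow-up of $\P^2$ in these points, and its real part has Euler characteristic $1-n^2$. Only finitely many members are singular, and $e(v)=0$ for the others. Fubini's theorem gives $\sum_{v\in\R\P^1}e(v)=1-n^2$. By lemma \ref{lem-harnack} we have $e(0)=e(\infty)=\delta_n$.
\end{proof}

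\section{The building blocks}\label{sec-blocks}

In this section $n,N\ge1$ are integers, $m\ge2$ is an even integer, and all three are at most $d$. We denote by $\Delta_2$ the standard triangle in the plane of exponents of $x$ and $y$. The segments $[0,n]_x$, $[0,m]_y$ and $[0,N]_z$ lie on the indicated axes. Each block below is a nonempty open set of real pairs with given Newton polytopes, so it contains general pairs.

\subsection{Pulling back the pencil}

The singular members of the pencil of lemma \ref{lem-pencil} contribute with both signs. A real cover allows us either to remove the contribution of the solitary nodes, or to reverse it with the help of $g$. The first block plays the role of Viro's surfaces \cite{Vir79}, which are also stacked from plane curves.

\begin{lemma}[Block 0]\label{lem-block0}
There is a nonempty open set of real polynomials $f$ with Newton polytope $n\Delta_2+[0,N]_z$ such that $J(f,1)=-2n^2N+O(d^2)$.
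\end{lemma}

\begin{proof}
Choose $K$ such that all $v\in\R^*$ with $\Gamma_v$ singular satisfy $1/K<|v|<K$. Take $Z=D/E$ of degree $N$ from lemma \ref{lem-cover}, and set
\[
f=E(z)\alpha(x,y)+D(z)\beta(x,y).
\]
The surface $\{f=0\}\subset\P^2\times\P^1$ is the pull-back of the pencil by $Z$. It is nonsingular, because $Z$ is branched only over nonsingular members. The only real points that $Z$ maps to $\{0,\infty\}$ are $z=0$ and $z=\infty$. By Fubini's theorem, the real part of the surface has Euler characteristic
\[
N(1-n^2-2\delta_n)+2\delta_n=-2n^2N+O(d^2).
\]
This number does not change under small perturbations of $f$. By (\ref{eq-planar}), restricting to the torus changes it by $O(d^2)$.
\end{proof}

\begin{lemma}[Block 1]\label{lem-block1}
There is a nonempty open set of real pairs with Newton polytopes $n\Delta_2+[0,N]_z$ and $[1,2N+1]_z$ such that $J(f,g)=-3n^2N+O(d^2)$.
\end{lemma}

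\begin{proof}
Choose $K>3$ such that all $v\in\R^*$ with $\Gamma_v$ singular satisfy $3/K<|v|<K/3$. The arcs
\[
A_+=[-1/K,K/2],\qquad A_-=[K,\infty)\cup\{\infty\}\cup(-\infty,-2/K]
\]
are disjoint. The arc $A_+$ contains $0$ and all positive singular values, and $A_-$ contains $\infty$ and all negative singular values. Let $W=U/V$ be the function of degree $N$ from remark \ref{rem-arcs}, written in lowest terms, and set
\[
f=V(z)\alpha(x,y)+U(z)\beta(x,y),\qquad g=z\,(KU-V)(U+KV).
\]
For $z\in\R^*$, the sign of $g(z)$ is that of $z\,(W-1/K)(W+K)$, and at a pole of $W$ it is that of $z$. Thus $g$ is negative at the $N$ preimages of $0$, which are positive, and at the $N$ preimages of $\infty$, which are negative. It is positive at all preimages of the other real singular values. Over the real part of $\{f=0\}\subset\P^2\times\P^1$, with the fibre over $z=\infty$ removed, we therefore have
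\begin{align*}
\int\sgn g\;d\chi=\sum_{z}\sgn g(z)\,e(W(z))&=N(1-n^2-2\delta_n)-2N\delta_n\\
&=-3n^2N+O(d^2).
\end{align*}

The surface has no real singular points, because $W$ is unramified over $A_\pm$. The polynomial $g$ has $2N+1$ distinct real roots, namely $0$ and the preimages of $1/K\in A_+$ and $-K\in A_-$. Since $W(0)$ and $W(\infty)$ lie outside $A_\pm$, the fibres over these roots and over $\infty$ are nonsingular. So small perturbations of $f$ and $g$ do not change the integral. By (\ref{eq-planar}), restricting to the torus changes it by $O(d^2)$.
\end{proof}

\subsection{Coupling two covers}

In the next block, the surface is a cylinder in the $y$-direction. We arrange that all points where the curve is tangent to this direction are real and contribute with the same sign.

\begin{construction}\label{con-two}
Choose real polynomials $a(z)$, $b(z)$ of degree $N$ such that $ab$ has $2N$ distinct positive roots, and a real polynomial $c(z)$ of degree $2N$ with distinct negative roots. Let $\psi=ab/c$. For large $K$, every real $v$ with $|v|<1/K$ has $2N$ distinct positive preimages under $\psi$, and every real $v$ with $|v|>K$ has $2N$ distinct negative preimages. Fix such a $K$, take $Z=D/E$ of degree $m$ from lemma \ref{lem-cover}, and set
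\[
\gamma(y,z)=D(y)c(z)-E(y)a(z)b(z).
\]
Let $\Sigma$ be the set of all $(y,z)$ such that $y$ is a ramification point of $Z$ and $\psi(z)=Z(y)$. It consists of $2N(2m-2)$ points of $(\R^*)^2$, and $abc\ne0$ at each of them.

Next choose $K_1$ such that $1/K_1<|a/b|<K_1$ at all points of $\Sigma$. Take $Z_1=D_1/E_1$ of degree $n$ from lemma \ref{lem-cover} for the constant $K_1$, and set
\[
f=D_1(x)b(z)-E_1(x)a(z),\qquad g=xz\,\gamma(y,z).
\]
\end{construction}

\begin{lemma}[Block 2]\label{lem-block2}
There is a nonempty open set of real pairs with Newton polytopes $[0,n]_x+[0,N]_z$ and $(1,0,1)+[0,m]_y+[0,2N]_z$ such that $J(f,g)=-4nmN+O(d^2)$.
\end{lemma}

\begin{proof}
We start with the pair from construction \ref{con-two}, and view $\gamma$ as a form of bidegree $(m,2N)$ on $\P^1\times\P^1$. The points $(y,z)$ at which $y$ is a multiple root of $\gamma(\cdot,z)$ are exactly the points of $\Sigma$. Near such a point we can write $\gamma=E\,c\,(Z-\psi)$, so at the point itself
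\[
\gamma_z=-Ec\,\psi'\ne0,\qquad \gamma_{yy}=Ec\,Z''\ne0 .
\]
If $|Z|<1/K$, then $z>0$ and $\sgn\gamma_{yy}=\sgn(c\psi)=\sgn(ab)$. If $|Z|>K$, then $z<0$ and $\sgn\gamma_{yy}=-\sgn(ab)$. In both cases
\[
\sgn(z\gamma_{yy})=\sgn(ab).
\]
For such $z$, the equation $f(x,z)=0$ means $Z_1(x)=a(z)/b(z)$. It has $n$ distinct real solutions, all with the sign of $ab$. We conclude that there are exactly $2nN(2m-2)$ points of $(\R^*)^3$ with $f=g=g_y=0$, and that $g_{yy}=xz\gamma_{yy}>0$ at each of them.

This conclusion remains true for all nearby pairs with the given Newton polytopes. Indeed, the points of $\Sigma$ are simple solutions of $\gamma=\gamma_y=0$, no further multiple roots can appear since $\P^1\times\P^1$ is compact, and the roots in $x$ are simple. In particular, $y=0$ and $y=\infty$ are never multiple roots.

For a nonzero real polynomial $\pi(y)$, adding up the contributions of the intervals between its roots gives
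\[
\int_{\R^*}\sgn\pi\;d\chi=-\frac12\sum_{\text{ends of }\R^*}\sgn\pi\;-\sum_{y_0}\sgn(\pi\text{ near }y_0),
\]
where $y_0$ runs over the roots of even multiplicity in $\R^*$. We apply this to $\pi=g(x,\cdot,z)$ and integrate over the curve $\{f=0\}\subset(\R^*)^2$. The second sum contributes $-2nN(2m-2)$. The first sum is bounded, and it is determined by the signs of the two lowest and the two highest coefficients of $\pi$. By (\ref{eq-planar}) it contributes $O(d^2)$.
\end{proof}

\subsection{Parallel planes}

The last block consists of copies of a plane curve which is extremal for Petrovsky's inequality \cite{Pet38}. We obtain such a curve by the classical method of doubling.

\begin{lemma}[Block 3]\label{lem-block3}
There is a nonempty open set of real pairs with Newton polytopes $[0,N]_z$ and $m\Delta_2$ such that $J(f,g)=-\frac34m^2N+O(mN)$.
\end{lemma}

\begin{proof}
Write $m=2k$. Let $\ell$ be the product of $m$ distinct linear polynomials $x-\eta_i$ with small real $\eta_i$. Then $\ell$ is positive at the $\delta_k$ nodes of $\{H_k=0\}$, and it has $2k^2$ simple zeros on the circle of this curve. So it is positive on $k^2$ arcs of the circle. Set $g=H_k^2-\eta\ell$ with small $\eta>0$. The set $\{g\le0\}\subset\R\P^2$ is a union of disjoint discs, one around each of these arcs and one around each node, and $\{g=0\}$ has no real singular points. Hence
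\[
\int_{\R\P^2}\sgn g\;d\chi=1-2(k^2+\delta_k)=-(3k^2-3k+1),
\]
and the same holds for all nearby $g$. Restricting to $(\R^*)^2$ changes this number by $O(m)$. It remains to take for $f$ any polynomial in $z$ of degree $N$ with $N$ distinct roots in $\R^*$.
\end{proof}

\begin{remark}\label{rem-table}
The following table lists $-J$, up to $O(d^2)$, and the exact number $T$ of critical points for each block.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{block}&0&1&2&3\\\hline
-J&2n^2N&3n^2N&4nmN&\frac34m^2N\\
T&3n^2N&5n^2N&6nmN&m^2N
\end{array}
\]
Indeed, $(P^3,P^2Q,PQ^2)$ equals $(3n^2N,0,0)$, $(3n^2N,2n^2N,0)$, $(0,2nmN,4nmN)$ and $(0,0,m^2N)$, respectively. Now set
\[
\Phi(n,m)=\tfrac23n^3+\tfrac12n^2m+\tfrac34nm^2,\qquad \Theta(n,m)=n^3+n^2m+nm^2 .
\]
Then
\begin{equation}\label{eq-derivative}
\begin{aligned}
(\partial_n+2\partial_m)\Phi&=3n^2+4nm+\tfrac34m^2,&\qquad \partial_n\Phi(n,0)&=2n^2,\\
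(\partial_n+2\partial_m)\Theta&=5n^2+6nm+m^2,& \partial_n\Theta(n,0)&=3n^2 .
\end{aligned}
\end{equation}
So blocks 1, 2 and 3 together realize the derivative of the leading part of $h$ in the direction $(1,2)$, and block 0 realizes its derivative along the axis $m=0$.
\end{remark}

\section{Asymptotic sharpness}\label{sec-sharp}

\subsection{Stacking the blocks}

In view of remark \ref{rem-table}, we move from $(p,q)$ in the direction $-(1,2)$ until we reach an axis. If this is the axis $m=0$, we continue along it to the origin.

\begin{construction}\label{con-layers}
Let $N=\lceil\sqrt d\,\rceil$ and $M=N+1$. For $s\ge-1$ set
\[
n_s=p-(s+1)M,\qquad m_s=q-2-2(s+1)M .
\]
Let $S$ be the number of indices $s\ge0$ with $n_s\ge1$, and let $S_0$ be the number of those which also satisfy $m_s\ge2$. Note that $m_s$ is even and that $S\le\sqrt d$.

For $0\le s<S_0$, put $(n,m)=(n_s,m_s)$ and choose general pairs $(f^i,g^i)$ in the blocks $i=1,2,3$. Define the layers
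\begin{align*}
F_{s,t}&=z^{sM}\Big(t^{-1/2}\,y\,f^1(x,y/t,z)+f^2(x,z)+t^{-1/2}x^{n+1}f^3(z)\Big),\\
G_{s,t}&=z^{2sM}\Big(t^{-1}y^{m+2}g^1(z)+g^2(x,y,z)+t^{-1/2}x^2g^3(x/t,y)\Big).
\end{align*}
For $S_0\le s<S$, choose a general $f^0$ in block 0 with $n=n_s$, and set $F_{s,t}=z^{sM}f^0$. Also set $G_{S_0,t}=z^{2S_0M}$.

Finally, let $L=2d+2$ and $c_s(\mu)=\frac12\mu s(s+1)-\frac12s$, and define
\[
F_t=\sum_{s=0}^{S-1}t^{Lc_s(M)}F_{s,t}(x,y,t^{-sL}z),\qquad
G_t=\sum_{s=0}^{S_0}t^{Lc_s(2M)}G_{s,t}(x,y,t^{-sL}z).
\]
\end{construction}

\begin{lemma}\label{lem-layers}
Assume $S\ge1$. Then $F_t$ and $G_t$ satisfy the assumptions of lemma \ref{lem-glue}. The limit pairs are the blocks chosen in construction \ref{con-layers}, with $f$ multiplied by a monomial and $g$ multiplied by the square of a monomial.
\end{lemma}

\begin{proof}
The degree of $F_{s,t}$ is at most $sM+N+n_s+1=p$. For $s<S_0$, the degree of $G_{s,t}$ is at most $2sM+2N+1+m_s+2\le q$. Also $2S_0M\le q$.

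Consider first a single layer with $s<S_0$. As $t\to\infty$, the pair $(F_{s,t},G_{s,t})$ tends to $(z^{sM}f^2,z^{2sM}g^2)$. After the substitution $y\mapsto ty$, the three summands of $F_{s,t}$ have orders at most $t^{1/2}$, $1$, $t^{-1/2}$, and those of $G_{s,t}$ have orders at most $t^{m+1}$, $t^m$, $t^{m-1/2}$. Dividing by $t^{1/2}$ and $t^{m+1}$, we obtain the limit
\[
(z^{sM}yf^1,\;z^{2sM}y^{m+2}g^1).
\]
After the substitution $x\mapsto tx$, the orders are at most $t^{n-1/2}$, $t^n$, $t^{n+1/2}$ and $t^{-1}$, $t$, $t^{3/2}$. Dividing by $t^{n+1/2}$ and $t^{3/2}$, we obtain the limit
\[
(z^{sM}x^{n+1}f^3,\;z^{2sM}x^2g^3).
\]

It remains to separate the layers. Let $\mu=M$ in the case of $F_t$ and $\mu=2M$ in the case of $G_t$, and put $\lambda_s(j)=sj-c_s(\mu)$. The exponents $j$ of $z$ in layer $s$ satisfy $s\mu\le j\le(s+1)\mu-1$. Since $\lambda_r(j)-\lambda_{r-1}(j)=j-r\mu+\frac12$, for these $j$ we have
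\[
\lambda_r(j)-\lambda_s(j)\le-\tfrac12\qquad\text{for all }r\ne s.
\]
Substitute $z\mapsto t^{rL}z$ and divide by $t^{Lc_r(\mu)}$. A monomial of $F_{s,t}$ or $G_{s,t}$ with $z$-exponent $j$ then appears with the factor $t^{L(\lambda_r(j)-\lambda_s(j))}$. This factor is $1$ for $s=r$, and it is at most $t^{-d-1}$ otherwise. The substitutions in $x$ and $y$ above contribute a factor of at most $t^d$. So only layer $r$ survives in the limit. For $r>S_0$ the monomial $z^{2S_0M}$ still dominates $G_t$, since it does so for $r=S_0$ and has the largest exponent of $z$.

Hence we can take the weight vectors $(0,1,sL)$, $(0,0,sL)$ and $(1,0,sL)$ for $s<S_0$, and $(0,0,sL)$ for $S_0\le s<S$. They are pairwise distinct.
\end{proof}

\subsection{The sharpness theorem}

\begin{theorem}[Asymptotic sharpness of Oleinik's inequality]\label{thm-main}
For all $p\ge1$ and all even $q\ge2$, with $d=p+q$, we have
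\[
0\le h(p,q)-I_{\max}(p,q)=O\big(\min(d^{5/2},\,p^2d)\big).
\]
In particular,
\[
\frac{I_{\max}(p,q)}{h(p,q)}=1-O\big((p+q)^{-1/4}\big).
\]
\end{theorem}

\begin{proof}
The difference is nonnegative by (\ref{eq-oleinik}), and $h(p,q)=\Phi(p,q)+O(pd)$.

We first prove the bound $O(d^{5/2})$. If $S=0$ in construction \ref{con-layers}, then $p\le M$ and $h(p,q)=O(d^{5/2})$, so we can assume $S\ge1$. Let $J_s$ be the sum of the numbers $J$ of the blocks in layer $s$. By remark \ref{rem-table} and Taylor's formula, whose error term is $O(dM^2)=O(d^2)$, we have
\begin{align*}
-J_s&=\Phi(n_{s-1},m_{s-1})-\Phi(n_s,m_s)+O(d^2)&&\text{for }0\le s<S_0,\\
-J_s&=\Phi(n_{s-1},0)-\Phi(n_s,0)+O(d^2)&&\text{for }S_0\le s<S.
\end{align*}
Write $(n',m')=(n_{S_0-1},m_{S_0-1})$. Summing over the at most $\sqrt d$ layers gives
\[
-\sum_sJ_s=\Phi(p,q-2)-\big(\Phi(n',m')-\Phi(n',0)\big)-\Phi(n_{S-1},0)+O(d^{5/2}).
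\]
By the definition of $S$ and $S_0$, we have $n_{S-1}=O(M)$, and at least one of $n'$ and $m'$ is $O(M)$. The polynomial $\Phi(n,m)-\Phi(n,0)$ is divisible by $nm$. So both subtracted terms are $O(Md^2)$, and
\[
\sum_sJ_s=-\Phi(p,q)+O(d^{5/2}).
\]
By the second line of (\ref{eq-derivative}), the same computation applies to the numbers $T$. It shows that the blocks have $\Theta(p,q)+O(d^{5/2})$ critical points in total. There are $O(\sqrt d)$ blocks. Lemmas \ref{lem-layers} and \ref{lem-glue} thus yield a nonsingular pair of degrees $(p,q)$ with
\[
I(f,g)=-\Phi(p,q)+O(d^{5/2}).
\]

For the bound $O(p^2d)$, apply lemma \ref{lem-glue} to a single general pair in block 3 with $N=p$ and $m=q$, taking $F_t$ and $G_t$ constant in $t$. This pair has $pq^2$ critical points, so by lemma \ref{lem-block3} we obtain a nonsingular pair with
\[
I(f,g)=-\tfrac34pq^2+O(p^2d)=-\Phi(p,q)+O(p^2d).
\]

Finally, $\Phi(p,q)\ge\frac38pd^2$. For large $d$, the relative error is therefore
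\[
O\big(\min(\sqrt d/p,\;p/d)\big)=O(d^{-1/4}).\qedhere
\]
\end{proof}

\begin{example}
For $p=q$ we obtain $I_{\max}(p,p)=\frac{23}{12}p^3+O(p^{5/2})$. The terms coming from surfaces and from plane curves account for $\frac23+\frac34=\frac{17}{12}$ of the leading coefficient. For $q=2p$ we obtain $I_{\max}(p,2p)=\frac{14}3p^3+O(p^{5/2})$, and these terms account for $\frac{11}3$.
\end{example}

\begin{corollary}\label{cor-values}
There is an absolute constant $c>0$ with the following property. For all $p\ge1$ and all even $q\ge2$, every integer $k\equiv p\pmod2$ with
\[
|k|\le\big(1-c\,(p+q)^{-1/4}\big)\,h(p,q)
\]
equals $\chi(\R X_+)-\chi(\R X_-)$ for some nonsingular pair of degrees $(p,q)$. The parity condition is necessary.
\end{corollary}

\begin{proof}
For every nonsingular pair we have $I(f,g)\equiv\chi(\R X)\equiv\chi(X)\equiv p\pmod 2$. Take a pair with $|I(f,g)|=I_{\max}(p,q)$, and join $g$ to $-g$ by a generic path of real sections of $\mathcal O_X(q)$. This line bundle is very ample. So the sections whose zero curve is neither nonsingular nor has a single node as its only singularity form a set of codimension at least $2$, which the path avoids. Along the path, the real curve changes by finitely many Morse modifications, each of which changes $I$ by $\pm2$. Since $I(f,-g)=-I(f,g)$, all integers of the right parity between $-I_{\max}(p,q)$ and $I_{\max}(p,q)$ occur. The claim now follows from theorem \ref{thm-main}.
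\end{proof}

\end{document}
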